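\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}{\overline{W}}

\begin{document}

\title{Law of large numbers for non-ergodic superdiffusions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engl\"ander \cite{Eng09} proved a Law of Large Numbers, in probability, for
the local mass of superdiffusions whose mean growth need not be purely
exponential. He assumed a scaling limit for the expectation semigroup,
together with a condition on the spatial spread of the process.

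We obtain his theorem by applying dominated convergence to a single second
moment. The dominating function comes from the scaling assumption itself, by
uniform boundedness. No transformed superprocess, intermediate time scale or
estimate on the support is needed.

The argument also gives more: the condition on the spread can be dropped, the
convergence holds in $L^2$, and the limit always has mean one.
\end{abstract}

\noindent{\it MSC subject classifications}.\ 60J60, 60J68, 60J80\\
{\it Key words and phrases}.\ superdiffusion, super-Brownian motion, Law of
Large Numbers, second moment, uniform boundedness, local survival.

\section{Introduction and statement of results}

\subsection{Basic notions}
Fix a domain $D\subseteq\R^d$. The finite Borel measures on $D$ form the space
$\mathcal M_f(D)$, and those with compact support form $\mathcal M_c(D)$. Among
the nonnegative continuous functions on $D$, the bounded ones form $C_b^+(D)$
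and the compactly supported ones form $C_c^+(D)$. We write
$\la\mu,f\ra=\int_Df\,\dd\mu$.

The data of the model are an operator
$$L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla$$
and two functions $\alpha,\beta\in C^\eta(D)$ with $\alpha>0$ and
$\sup_D\beta<\infty$. Here $\eta\in(0,1]$, the entries of $a$ and $b$ lie in
$C^{1,\eta}(D)$, and $a$ is everywhere symmetric and positive definite.

\begin{definition}[superdiffusion, see \cite{EngPin99}]\rm
The $(L,\beta,\alpha;D)$-superdiffusion $(X,\mathbf P^\mu)$ is the continuous
Markov process in $\mathcal M_f(D)$ with Laplace functional
\begin{equation}\label{laplace}
\E^\mu e^{-\la X_t,g\ra}=e^{-\la\mu,u(t)\ra},\qquad g\in C_b^+(D),
\end{equation}
where $u(t)=u(\cdot,t)$ denotes the smallest nonnegative solution of
\begin{equation}\label{pde}
\partial_tu=Lu+\beta u-\alpha u^2\quad\text{in }D\times(0,\infty),
\qquad u(0+)=g.
\end{equation}
\end{definition}

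\subsection{Law of Large Numbers and local extinction}
The question is whether $\la X_t,f\ra/\E^\mu\la X_t,f\ra$ has a non-degenerate
limit that is the same for all nonzero $f\in C_c^+(D)$. Let $\lambda_c$ be the
generalized principal eigenvalue of $L+\beta$, that is, the infimum of those
$\lambda$ for which $(L+\beta)u=\lambda u$ has a positive solution on $D$. When
$\lambda_c\le0$ the process dies out locally \cite{Pin96,EngPin99}, so the case
of interest is $\lambda_c>0$.

Let $Y$ be the $L$-diffusion and $\tau$ its lifetime in $D$. The semigroup of
$L+\beta-\lambda_c$ is
$$S_tf(x)=\int_DS_t(x,\dd y)f(y)
:=\mathbb E^x\Big[e^{\int_0^t(\beta(Y_v)-\lambda_c)\,\dd v}f(Y_t);\ t<\tau\Big].$$
If $t>0$ and $0\not\equiv f\in C_c^+(D)$, then $S_tf$ is continuous and strictly
positive on $D$, by parabolic regularity and the strong maximum principle.

\subsection{Motivation}
In the ergodic (product-critical) case, $S_tf$ has a nonzero limit. Here
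Engl\"ander and Turaev \cite{EngTur02} proved convergence in law of the
normalized local mass, and Engl\"ander and Winter \cite{EngWin06} proved
convergence in probability. See \cite{EKW15} for almost sure results and a
survey.

For super-Brownian motion, in contrast, $S_tf$ decays like $t^{-d/2}$.
Engl\"ander's theorem \cite[Theorem 1]{Eng09} covers such polynomial
corrections.\footnote{Statements of \cite{Eng09} are quoted and numbered as in
its arXiv version.} His proof first shows, by a parabolic limiting argument,
that the limiting profile $h$ is an eigenfunction of $L+\beta$. It then passes
to a time-inhomogeneous superprocess, the $H$-transform. From an intermediate
time onward this process is compared with a deterministic flow, by the variance
formula and Chebyshev's inequality. Finally, the flow is controlled through
assumptions on the support of the process. Almost sure convergence was later
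proved by Fourier methods for super-Brownian motion \cite{Wan10} and for
super-stable processes \cite{KouRen14}, but these results do not cover the
general theorem.

The closest work in method is that of Jonckheere and Saglietti
\cite{JonSag20}. They prove non-ergodic laws of large numbers in $L^2$ for
branching \emph{particle} systems with constant branching rate, using first and
second moments to compare the local population with an additive martingale.
Their hypotheses include the invariance of $h$, a uniform bound on the rescaled
semigroup, and uniform convergence on the sets $\{1/n\le h\le n\}$. Subtracting
a multiple of $h$ from the test function is also a familiar device in the
ergodic case; see \cite[Lemma 2.1]{Yan26} for a recent use with superprocesses.

We use the same second moment idea. What we add is the observation that
Engl\"ander's scaling assumption already implies both the invariance of $h$ and
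the uniform bound, each in a few lines. Once these are known, pointwise
convergence of the semigroup is enough.

\subsection{Main results}
We work under the following hypotheses, labelled as in \cite{Eng09}.

\begin{assumption}\label{ass}\rm\
\begin{enumerate}
\item[\textsf{(A.1)}] $\lambda_c>0$.
\item[\textsf{(A.2)}] For some function $s:(0,\infty)\to(0,\infty)$, some
$0<h\in C^{2,\eta}(D)$ and some nonzero locally finite measure $r$ on $D$,
\begin{enumerate}
\item[(a)] $(\log s_t)'\to0$ as $t\to\infty$;
\item[(b)] $\|\alpha h\|_\infty<\infty$;
\item[(c)] $s_t\la\nu,S_tf\ra\to\la r,f\ra\la\nu,h\ra$ as $t\to\infty$, whenever
$f\in C_c^+(D)$ and $\nu\in\frac1h\mathcal M_f(D)$, that is, whenever $\nu$ is
a measure with $\la\nu,h\ra<\infty$.
\end{enumerate}
\end{enumerate}
\end{assumption}

The requirement $r\ne0$ is tacit in \cite{Eng09}. The proof there divides by
$\la r,f\ra$, and the statement would be false if $r=0$ were allowed (see
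Section \ref{rzero}). Put
$$Z_t:=e^{-\lambda_ct}X_t,\qquad \W_t:=\la Z_t,h\ra .$$

\begin{theorem}[Law of Large Numbers]\label{LLN}
Let Assumption \ref{ass} hold, and let $0\ne\mu\in\mathcal M_f(D)$ satisfy
$\la\mu,h\ra<\infty$. Then $\W$ is an $L^2(\mathbf P^\mu)$-bounded martingale.
If $\W_\infty$ denotes its limit, then for every $0\not\equiv f\in C_c^+(D)$,
$$\lim_{t\to\infty}\frac{\la X_t,f\ra}{\E^\mu\la X_t,f\ra}
=\frac{\W_\infty}{\la\mu,h\ra}$$
in $L^2(\mathbf P^\mu)$, and hence in probability. The limit has mean one.
\end{theorem}

This contains \cite[Theorem 1]{Eng09}, which asserts convergence in probability
to the same limit for $\mu\in\mathcal M_c(D)$, under two further hypotheses.
One is $\log s_t=\mathcal O(\log t)$. The other, called (A.3), has five parts.
It confines the support of $X_t$ to a growing ball and requires the convergence
in (c) to be uniform on that ball along a second time scale.

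In \cite{Eng09} the limit is shown to have mean one provided that the diffusion
generated by
$$L_0^h:=L+a\frac{\nabla h}{h}\cdot\nabla$$
is conservative, and \cite[Theorem 2]{Eng09} deduces this from the compact
support property. In fact no extra condition is needed.

\begin{theorem}[Mass is never lost]\label{cons}
Under Assumption \ref{ass}, the $L_0^h$-diffusion on $D$ is conservative.
\end{theorem}

The separate result on moving sets, \cite[Theorem 3]{Eng09}, is not considered
here.

\subsection{Outline}
Section \ref{Ex} checks Assumption \ref{ass} in three examples. Section
\ref{Mom} recalls, with proof, the classical formulas for the first two moments.
Apart from the Markov property, they are all that we use about $X$. The theorems
are proved in Section \ref{Pr}, and two background points are left to the
Appendix.

\section{Examples}\label{Ex}
Only the linear semigroup has to be examined in each case.

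\begin{example}[supercritical super-Brownian motion]\rm
Let $D=\R^d$ and $L=\frac12\Delta$, with $\beta>0$ constant and $\alpha$
bounded. Then $\lambda_c=\beta$. With $s_t=(2\pi t)^{d/2}$,
$$s_tS_tf(x)=\int e^{-|x-y|^2/(2t)}f(y)\,\dd y\ \uparrow\ \int f(y)\,\dd y .$$
So Assumption \ref{ass} holds with $h\equiv1$ and $r(\dd y)=\dd y$, and Theorem
\ref{LLN} applies to every nonzero finite initial measure. The speed of the
support plays no role.\hfill$\diamond$
\end{example}

\begin{example}[drift and absorption]\rm
Let $D=(0,\infty)$ and $L=\frac12\frac{\dd^2}{\dd x^2}-\gamma\frac{\dd}{\dd x}$,
with constants $\gamma\ge0$ and $\beta>\gamma^2/2$. Then
$\lambda_c=\beta-\gamma^2/2$, and $S_t$ has the density
$$e^{\gamma(x-y)}(2\pi t)^{-1/2}e^{-(x-y)^2/(2t)}\big(1-e^{-2xy/t}\big).$$
After multiplication by $s_t=\sqrt{\pi/2}\,t^{3/2}$, this is bounded by
$xe^{\gamma x}\cdot ye^{-\gamma y}$ and converges to it. Thus Assumption
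\ref{ass} holds with $h(x)=xe^{\gamma x}$ and
$r(\dd y)=ye^{-\gamma y}\,\dd y$, provided $\alpha h$ is bounded. The
corresponding particle system is treated in \cite{JonSag20}.\hfill$\diamond$
\end{example}

\begin{example}[the ergodic case]\rm
In the setting of \cite{EngWin06}, $\lambda_c>0$ and $L+\beta-\lambda_c$ has a
ground state $h$ such that $\alpha h$ is bounded and the $L_0^h$-diffusion is
positive recurrent. Let $\pi$ be its invariant probability measure. The function
$h^{-1}S_tf$ is the expectation of $f/h$ under this diffusion at time $t$, so it
converges boundedly to $\la\pi,f/h\ra$; see \cite[Section 4.9]{Pin95}. Hence
Assumption \ref{ass} holds with $s\equiv1$ and $r=h^{-1}\pi$, and Theorem
\ref{LLN} also contains the main theorem of \cite{EngWin06}.\hfill$\diamond$
\end{example}

\section{The first two moments of superdiffusions}\label{Mom}
The formulas below are classical; see \cite[Propositions 2.27 and 2.38]{Li11}
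for bounded data. They also underlie the Chebyshev estimates in
\cite{EngWin06,Eng09}. Since $\alpha$ and $h$ may be unbounded, we include the
usual derivation.

\begin{lemma}\label{moments}
Let $\lambda_c>0$, and let $h>0$ be continuous, with $\alpha h$ bounded and
$S_th\le h$ for all $t$. Let $\mu\in\mathcal M_f(D)$ satisfy
$\la\mu,h\ra<\infty$. Then for every continuous $g:D\to\R$ with $g/h$ bounded,
\begin{align}
\E^\mu\la Z_t,g\ra&=\la\mu,S_tg\ra,\label{m1}\\
\E^\mu\big[\la Z_t,g\ra^2\big]&=\la\mu,S_tg\ra^2
+2\int_0^te^{-\lambda_cv}\big\la\mu,S_v[\alpha\,(S_{t-v}g)^2]\big\ra\,\dd v.
\label{m2}
\end{align}
\end{lemma}

\noindent{\bf Proof.} We may assume $g\ge0$. Indeed, (\ref{m1}) is linear in
$g$, and each side of (\ref{m2}) is a quadratic form $q$, so that
$q(g)=2q(g^+)+2q(g^-)-q(|g|)$.

Write $T_t=e^{\lambda_ct}S_t$ and $\xi=\la X_t,g\ra$. The integral form of
(\ref{laplace})--(\ref{pde}), recalled in Section \ref{mildsec}, says that for
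$\theta>0$ we have $\E^\mu e^{-\theta\xi}=e^{-\la\mu,u_\theta(t)\ra}$, where
$u_\theta\ge0$ and
\begin{equation}\label{mild}
u_\theta(t)+\int_0^tT_v[\alpha\,u_\theta(t-v)^2]\,\dd v=\theta\,T_tg .
\end{equation}
Set
$$Q_t:=\int_0^tT_v[\alpha\,(T_{t-v}g)^2]\,\dd v
\le te^{2\lambda_ct}\,\|\alpha h\|_\infty\|g/h\|_\infty^2\,h .$$
By (\ref{mild}), $0\le\theta T_tg-u_\theta(t)\le\theta^2Q_t$. Hence
$u_\theta(t)/\theta\to T_tg$ from below as $\theta\downarrow0$, for every $t$.
Dominated convergence in (\ref{mild}) now gives
$$-\log\E^\mu e^{-\theta\xi}
=\theta\la\mu,T_tg\ra-\theta^2\la\mu,Q_t\ra+o(\theta^2).$$
As $\theta\downarrow0$, we have $(1-e^{-\theta\xi})/\theta\uparrow\xi$ and
$2(e^{-\theta\xi}-1+\theta\xi)/\theta^2\uparrow\xi^2$. Therefore
$\E^\mu\xi=\la\mu,T_tg\ra$ and $\E^\mu\xi^2=\la\mu,T_tg\ra^2+2\la\mu,Q_t\ra$.
Multiply these by $e^{-\lambda_ct}$ and $e^{-2\lambda_ct}$, respectively.\qed

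\section{Proofs}\label{Pr}

\subsection{Proof of Theorem \ref{LLN}}
Choose $t_0>0$ such that $|(\log s_t)'|\le\lambda_c/4$ for $t\ge t_0$, and
replace $s_t$ by $s_{\max(t,t_0)}$ for $t\ge0$. This does not affect (A.2). By
the mean value theorem,
\begin{equation}\label{slow}
s_t\le e^{\lambda_cv/4}s_{t-v},\qquad 0\le v\le t,
\end{equation}
and $s_t/s_{t+v}\to1$ for each fixed $v\in\R$. So (A.2)(c) with $\nu=\delta_x$
gives
\begin{equation}\label{shift}
\lim_{t\to\infty}s_tS_{t+v}f(x)=\la r,f\ra h(x),
\qquad v\in\R,\ x\in D,\ f\in C_c^+(D).
\end{equation}
Now fix $f$ as in the theorem and put $c:=\la r,f\ra$. Since $r\ne0$, there is
an $f_0\in C_c^+(D)$ with $\la r,f_0\ra=1$. As $S_1f$ is continuous and
positive, $f_0\le KS_1f$ for some $K$. Applying $s_tS_t$ and (\ref{shift}), we
get $1\le Kc$. Thus $c>0$.

\medskip\noindent
{\bf Step 1: $S_vh=h$ for all $v\ge0$.} Let $\nu=S_v(x,\cdot)$. By
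(\ref{shift}),
$$\la\nu,s_tS_tf_0\ra=s_tS_{t+v}f_0(x)\longrightarrow h(x).$$
Fatou's lemma gives $\la\nu,h\ra\le h(x)<\infty$. Hence (A.2)(c) applies to
$\nu$, and it identifies the same limit as $\la\nu,h\ra=S_vh(x)$.

\medskip\noindent
{\bf Step 2: there is a constant $C$ with $s_tS_tf\le Ch$ for all $t\ge0$.}
This is the Banach--Steinhaus argument. If the claim fails, there are $t_n\ge0$
and $x_n\in D$ with $s_{t_n}S_{t_n}f(x_n)\ge4^nh(x_n)$. Here $t_n\to\infty$,
because $s$ is locally bounded and $S_tf\le\|f/h\|_\infty h$ by Step 1. The
measure
$$\nu=\sum_{n\ge1}\frac{\delta_{x_n}}{2^nh(x_n)}$$
then has $\la\nu,h\ra=1$ and $s_{t_n}\la\nu,S_{t_n}f\ra\ge2^n$, contradicting
(A.2)(c).

\medskip\noindent
{\bf Step 3: the second moment.} By Step 1, Lemma \ref{moments} applies. Take
first $g=h$. Formula (\ref{m1}) and the Markov property show that $\W$ is a
martingale, and (\ref{m2}) gives
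$$\E^\mu\big[\W_t^2\big]\le
\la\mu,h\ra^2+2\lambda_c^{-1}\|\alpha h\|_\infty\la\mu,h\ra .$$
So $\W_t\to\W_\infty$ in $L^2$, and $\E^\mu\W_\infty=\la\mu,h\ra$.

Next take $g=s_tf-ch$. By Step 1, (\ref{m2}) reads
\begin{equation}\label{key}
\begin{aligned}
\E^\mu\Big[\big(s_t\la Z_t,f\ra-c\W_t\big)^2\Big]
&=\la\mu,s_tS_tf-ch\ra^2\\
&\quad+2\int_0^te^{-\lambda_cv}
\big\la\mu,S_v\big[\alpha\,(s_tS_{t-v}f-ch)^2\big]\big\ra\,\dd v .
\end{aligned}
\end{equation}
The first term on the right tends to zero by (A.2)(c). In the second, the
function $\alpha\,(s_tS_{t-v}f-ch)^2$ tends to zero pointwise for each $v$, by
(\ref{shift}). By (\ref{slow}) and Step 2, for all $t\ge v$ it is at most
$C'e^{\lambda_cv/2}h$, where $C'=(C+c)^2\|\alpha h\|_\infty$. This bound is
integrable:
$$\int_0^\infty e^{-\lambda_cv}\big\la\mu,S_v[e^{\lambda_cv/2}h]\big\ra\,\dd v
=\frac{2\la\mu,h\ra}{\lambda_c}<\infty .$$
By dominated convergence, (\ref{key}) tends to zero. Hence
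$s_t\la Z_t,f\ra\to c\W_\infty$ in $L^2$. Dividing by
$s_t\E^\mu\la Z_t,f\ra=s_t\la\mu,S_tf\ra$, which tends to $c\la\mu,h\ra>0$, we
obtain the theorem.\qed

\begin{remark}\rm
Steps 1 and 2 use (A.2)(c) for measures without compact support, as its
formulation in \cite{Eng09} allows. Conversely, pointwise convergence and the
bound of Step 2 imply (A.2)(c) by dominated convergence. So (A.2)(c) says
exactly that $s_tS_tf/h\to\la r,f\ra$ boundedly and
pointwise.\hfill$\diamond$
\end{remark}

\subsection{Proof of Theorem \ref{cons}}
By Step 1 and the Markov property of $Y$, the process
$$e^{\int_0^t(\beta(Y_v)-\lambda_c)\,\dd v}\,h(Y_t)\,\mathbf 1_{\{t<\tau\}}$$
is a $\mathbb P^x$-martingale. Stop it when $Y$ leaves a small ball around $x$.
The drift term in It\^o's formula must vanish, so $(L+\beta-\lambda_c)h(x)=0$.
Consequently $L_0^h=h^{-1}(L+\beta-\lambda_c)(h\,\cdot)$, and the transition
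semigroup of the $L_0^h$-diffusion on $D$ is the Doob transform
$h^{-1}S_t(h\,\cdot)$; see \cite[Section 4.1]{Pin95}. The probability that this
diffusion, started at $x$, has not left $D$ by time $t$ is therefore
$S_th(x)/h(x)=1$.\qed

\section{Appendix}

\subsection{The integral form of the log-Laplace equation}\label{mildsec}
It is enough to treat $\theta=1$. Let first $g\in C_b^+(D)$. We recall the
standard construction of the minimal solution $u$ of (\ref{pde}); see
\cite[Appendix A]{EngPin99}. Take smooth bounded domains $D_n\uparrow D$ with
$\overline{D_n}\subset D$, and functions $g_n\in C_c^+(D_n)$ with
$g_n\uparrow g$. Let $u_n\ge0$ solve the equation on $D_n$, with initial value
$g_n$ and zero boundary values. By the maximum principle, the $u_n$ increase
and lie below $u$. By interior estimates their limit solves (\ref{pde}), so it
equals $u$.

Let $T^n$ be the semigroup of $L+\beta$ killed on leaving $D_n$. The
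coefficients are bounded on $D_n$, and Duhamel's formula gives
$$u_n(t)+\int_0^tT^n_v[\alpha\,u_n(t-v)^2]\,\dd v=T^n_tg_n .$$
Each term increases with $n$, and monotone convergence yields (\ref{mild}).

For an unbounded continuous $g\ge0$, apply this to $\min(g,n)$. The
corresponding solutions increase with $n$, by (\ref{laplace}) with
$\mu=\delta_x$. Both (\ref{laplace}) and (\ref{mild}) pass to the limit, again
by monotone convergence.

\subsection{Why $r$ must be nonzero}\label{rzero}
Consider super-Brownian motion with $\alpha=\beta=1$ and $\mu=\delta_0$. Let
$\psi\ge0$ be smooth and compactly supported, with $\psi(0)=1$. Here
$\|S_tf\|_\infty\to0$ for all $f\in C_c^+(\R^d)$. So if $s\equiv1$ and $r=0$
were allowed, both $h=1$ and $h=1+\psi$ would satisfy all the hypotheses of
\cite{Eng09}. (For (A.3), use the same radii and times as in Example 1 of that
paper.)

Since $\E^\mu\la Z_t,\psi\ra\to0$, the two choices lead to the same variable
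$\W_\infty$, which has mean one. But $\la\mu,h\ra$ equals $1$ for the first
choice and $2$ for the second, so the conclusion cannot hold for both.

\end{document}
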